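\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{times}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\dd}{\delta}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\map}{\dashrightarrow}

\begin{document}

\title[Varieties $n$--covered by curves, of nearly maximal degree]{On projective varieties $n$--covered by curves\\ and of nearly maximal degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

Let $X$ be an irreducible complex projective variety of dimension $r+1$ and let $D$ be a big Cartier divisor on $X$. One says that $X$ is \emph{$n$-covered by curves of degree $\dd$} if there is an irreducible family $\Sigma$ of irreducible curves $C\subset X$, with $D\cdot C=\dd$, such that $n\geq 2$ general points of $X$ lie on a member of $\Sigma$. Nothing is assumed about the genus of the curves or about singularities.

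The existence of $\Sigma$ limits the size of $D$. Extending work of C.~Segre and Bompiani, Pirio and Tr\'epreau \cite{PT} found the sharp bound for the linear span of an embedded $n$-covered variety. For $\dd\neq 2n-3$ they proved that a variety attaining it is birational to a variety of minimal degree, with $\Sigma$ corresponding to the linear curve sections. Pirio and Russo \cite{PR} extended the bound to arbitrary divisors and showed that it is attained only on rational varieties; the case $n=\dd=3$ led them to cubic Jordan algebras, see also \cite{XJC}. From the bound they deduced a generalization of an inequality of Fano:
\[
\vol(D)\leq \frac{\dd^{r+1}}{(n-1)^r}.
\]
Here $\vol(D)=\lim (r+1)!\,h^0(kD)/k^{r+1}$, which is the degree of $X$ when $D$ is a hyperplane section. We measure how close $(X,D,\Sigma)$ comes to equality by the ratio
\[
\theta=\frac{(n-1)^r\,\vol(D)}{\dd^{r+1}}\in(0,1].
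\]

The structure theorems just recalled concern the extremal case. Their proofs use osculating projections onto Veronese varieties, and they yield a unique curve, which is rational, through $n$ general points. For large $n$ both uniqueness and rationality of the curve fail with $\theta$ arbitrarily close to $1$, see Example \ref{E:scroll}. In this paper we determine the birational structure of $X$ in a whole range of values of $\theta$, which depends on none of $r$, $n$, $\dd$. The main result is Theorem \ref{T:main}:

\begin{thm*}
Let $r\geq2$ and $n\geq 6$. If
\[
\vol(D)>\frac{25}{27}\cdot\frac{\dd^{r+1}}{(n-1)^r},
\]
then there are a smooth projective curve $B$ and a birational map $X\map B\times\p^r$ which takes the general curve of $\Sigma$ to a section of $B\times\p^r\to B$.
\end{thm*}

The constant $25/27$ cannot be lowered: it is the ratio of the twisted cubics of $\p^3$, which give one of the sporadic extremal varieties of \cite{PR}. The cones over the Veronese surface show that $n\geq6$ is needed. For every $n\geq2$, however, the same inequality implies that $X$ is birational to the product of a curve and $\p^r$, see Corollary \ref{C:all}. We also obtain a rationality criterion for manifolds carrying a very free rational curve, Corollary \ref{C:fujita}. It can be compared with the volume bounds of Fujita \cite{Fu} and of Li and Miao \cite{LM} for K-semistable Fano manifolds.

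Our second result, Theorem \ref{T:fibration}, covers a much larger range. If $\theta>2^{-r}$ and $n$ exceeds an explicit bound, then $X$ is fibred over a curve with rationally connected fibres, and the curves of $\Sigma$ have bounded degree over the base. For instance, when $\theta\geq1/2$ it suffices that $n\geq66$, in any dimension. The constant $2^{-r}$ is also sharp, since it is attained by varieties of general type.

\smallskip

The main idea is to bound $\vol(D)$ by expanding sections along a \emph{double} structure on $C$. If $\theta>25/27$, the normal bundles of these double curves must be very unstable. Their destabilizing subbundles fit together into a projective connection on the fibres, with so few poles that it is flat. A last volume estimate shows that the geodesics through a point parametrize a fibre birationally.

Several ingredients are known. Counting sections along a subvariety with ample normal bundle goes back to Hartshorne \cite{Ha}, see also \cite{Bost}. Bounding the volume by the slopes of the tangent bundle is an idea of Ran \cite{Ran}, made sharp in the semistable case by Lyu and Zhang \cite{LZ}; Lemma \ref{L:tangent} is a version with unequal slopes. Grauert--M\"ulich theorems and foliations are applied to curves through many general points in \cite{LRT}. The vanishing of curvature along positive curves is used in \cite{Ye} and \cite{HM}. For other recent work on connecting families of curves we refer to \cite{CLM}.

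\smallskip

Section \ref{S:prel} contains the notation and the basic volume estimates. The fibration is constructed in Section \ref{S:fib}, and in Section \ref{S:uni} we show that the curves are sections when $\theta>25/27$. Section \ref{S:conn} contains the construction of the projective connection and the proof of the main theorem. Section \ref{S:ex} is devoted to examples and to what remains open.

\section{Preliminaries and notation}\label{S:prel}

We work over $\mathbb C$. We assume $r\geq2$ and put $\mu=n-1$. Passing to a desingularization, we assume that $X$ is smooth. We denote by $g$ the geometric genus of a general curve of $\Sigma$, and by $\p(E)$ the bundle of lines in a vector bundle $E$.

The \emph{slopes} of a vector bundle $E$ on a smooth projective curve are the slopes of its Harder--Narasimhan quotients, each repeated according to the rank. Their product is denoted by $\Pi(E)$. If $E'\subset E$ has finite colength $t$, then the smallest slope of $E$ is at least that of $E'$, and the largest slope of $E$ exceeds that of $E'$ by at most $t$. Slopes of torsion free sheaves on $X$ with respect to a movable curve class are defined in the same way. We shall use the following results.

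\begin{enumerate}
\item[(A)] Tensor products of semistable sheaves are semistable modulo torsion, both on a curve and with respect to a movable class \cite{GKP}.
\item[(B)] A semistable bundle $E$ of slope $\sigma\in[0,2g-2]$ on a curve of genus $g$ satisfies $h^0(E)\leq(\sigma/2+1)\rk E$, see \cite{BGN}.
\item[(C)] If all slopes of a bundle $E$ on a curve of genus $g$ are at least $2g$, then all slopes of $\ker(H^0(E)\otimes\O\to E)$ are at least $-2$, see \cite[\S1]{Bu}.
\item[(D)] If all slopes of a foliation on a projective manifold with respect to some movable class are positive, then its leaves are algebraic and the closure of a general leaf is rationally connected, see \cite[Theorem 1.1]{CP} and \cite{BM}.
\end{enumerate}

\begin{lemma}\label{L:num}
\begin{enumerate}
\item[(i)] Let $a_1\leq\dots\leq a_r$ and $b_1,\dots,b_r>0$ satisfy $a_1+\dots+a_j\geq b_1+\dots+b_j$ for all $j$. Then $\prod a_i\geq\prod b_i$.
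\item[(ii)] Let $E'\subset E$ be bundles of rank $r$ on a curve, with colength $t$. If all slopes of $E$ are at least $\sigma>t$, then those of $E'$ are at least $\sigma-t$, and $\Pi(E')\geq(\sigma-t)\sigma^{r-1}$.
\item[(iii)] Let $e_1\geq\dots\geq e_r\geq0$ have sum $1+\omega$ with $\omega\geq0$, and suppose that $\prod(1+e_i)<54/25$. Then $\omega<4/25$, $e_1>4/5$ and $e_2<e_1$. If moreover $\kappa=1-e_1\geq0$, then $\omega<\frac2{25}(1-5\kappa)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\sum\log(a_i/b_i)\geq\sum(a_i-b_i)/a_i\geq0$, by Abel summation.

(ii) The sum of the $r-j$ largest slopes of $E'$ is at most the corresponding sum for $E$. So the sum of its $j$ smallest slopes is at least $j\sigma-t$, and (i) applies.

(iii) Put $S=1+\omega$. Then $\prod(1+e_i)\geq1+S+\frac12S(S-e_1)$, which gives $\omega<4/25$ and $S-e_1<8/25$. In particular $e_1>17/25>e_2$. We also have
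\[
(2-\kappa)(1+\kappa+\omega)=(1+e_1)(1+S-e_1)<54/25 .
\]
Thus $\kappa\notin[1/5,4/5]$, so $\kappa<1/5$. Finally $\omega<\frac{54}{25(2-\kappa)}-1-\kappa$. The right hand side is a convex function of $\kappa$, equal to $2/25$ at $0$ and to $0$ at $1/5$.
\end{proof}

A semistable bundle of slope $\sigma$ on a curve has at most $(\sigma+1)^+$ times its rank independent sections, where $x^+=\max\{x,0\}$. Let $E$ have positive slopes $\sigma_1,\dots,\sigma_r$, and let $A$, $A_0$ be line bundles with $\deg A=d>0$. By (A),
\begin{equation}\label{E:count}
\begin{split}
\sum_{j\geq0}h^0\big(A^k\otimes A_0\otimes S^jE^*\big)
&\leq\sum_{a\in\mathbb N^r}\Big(kd+\deg A_0+1-\sum a_i\sigma_i\Big)^+\\
&=\frac{(kd)^{r+1}}{(r+1)!\,\Pi(E)}+O(k^r).
\end{split}
\end{equation}

We apply this in the following situation. Let $Y$ be a projective variety of dimension $r+1$, let $C$ be a smooth compact connected curve in a connected complex manifold $W$, and let $\varphi:W\to Y$ be holomorphic. Suppose that a general point of $C$ is mapped to a smooth point of $Y$, and that at such a point $\varphi$ is a submersion and $\varphi|_C$ is an immersion. There is a unique quotient bundle $E$ of $N_{C/W}$ which $d\varphi$ identifies, at these points, with the normal space of $\varphi(C)$ in $Y$. We call it the \emph{normal bundle of $\varphi$ along $C$}. For $W=Y$ it is the usual normal bundle.

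\begin{lemma}\label{L:vol}
In this situation, suppose that the slopes of $E$ are positive. If $D$ is a Cartier divisor on $Y$ with $d=\deg\varphi^*D|_C>0$, then $\vol(D)\leq d^{r+1}/\Pi(E)$.
\end{lemma}

\begin{proof}
Filter $H^0(Y,kD)$ by the order of vanishing of $\varphi^*s$ along $C$. A leading term of order $j$ is a section of $\varphi^*\O(kD)\otimes S^jN_{C/W}^*$. At a general point of $C$, hence everywhere, it lies in the subbundle $\varphi^*\O(kD)\otimes S^jE^*$. Now use \eqref{E:count}.
\end{proof}

A line subbundle $L\subset N_{C/X}$ of the normal bundle of a smooth curve defines a \emph{ribbon} on $C$: the subscheme with ideal $\ker(\mathcal I_C\to L^{-1})$.

\begin{lemma}\label{L:double}
Let $\Gamma\subset X$ be either the union of two distinct smooth curves $C_1$, $C_2$, or a ribbon on a smooth curve $C_1=C_2$. Suppose that $D\cdot C_i=\dd$ and that the bundles $N_{\Gamma/X}|_{C_i}$ have positive slopes. Then
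\[
\vol(D)\leq\frac{\dd^{r+1}}{\Pi(N_{\Gamma/X}|_{C_1})}+\frac{\dd^{r+1}}{\Pi(N_{\Gamma/X}|_{C_2})}.
\]
\end{lemma}

\begin{proof}
Locally $\Gamma$ is a divisor on a smooth surface, so that $\mathcal I_\Gamma^j/\mathcal I_\Gamma^{j+1}=S^jN^*_{\Gamma/X}$ is locally free on $\Gamma$. The sheaf $\O_\Gamma$ is an extension of $\O_{C_1}$ by a line bundle on $C_2$. Filter $H^0(X,kD)$ by the powers of $\mathcal I_\Gamma$ and use \eqref{E:count} twice.
\end{proof}

After shrinking the parameter space and normalizing, we may regard $\Sigma$ as a smooth family $\mathcal U\to\Sigma$ of curves of genus $g$ over a smooth base, with a morphism $\ev:\mathcal U\to X$. Let $C$ be a general fibre and let $f=\ev|_C$.

\begin{prop}\label{P:slopes}
\begin{enumerate}
\item[(i)] The slopes of the normal bundle of $\ev$ along $C$ are at least $\min\{2\mu,\mu+g\}$.
\item[(ii)] If $\theta>2^{-r}$, then $g<\mu$ and a general deformation of $(C,f)$ is an embedding. The images form an $n$-covering family, open in the Hilbert scheme, whose general member has a normal bundle $N$ with all slopes at least $\mu+g$.
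\item[(iii)] If $\theta>25/27$, then $g<\mu/25$. If in addition $\mu\leq12$, then $N\simeq\O_{\p^1}(\mu)^{\oplus r}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $E$ be the normal bundle of $\ev$. The $n$-th fibre power of $\mathcal U$ dominates $X^n$. By generic smoothness,
\begin{equation}\label{E:interp}
H^0(E)\longrightarrow E_{p_1}\oplus\dots\oplus E_{p_n}\quad\text{is surjective for general }p_1,\dots,p_n\in C.
\end{equation}
Hence the last Harder--Narasimhan quotient $Q$ of $E$ has $h^0(Q)\geq n\rk Q$. Let $\sigma\geq0$ be its slope. If $\sigma\leq2g-2$, then $\sigma\geq2\mu$ by (B). Otherwise $h^1(Q)=0$, and $\sigma\geq\mu+g$ by Riemann--Roch. This proves (i).

If $\theta>2^{-r}$, Lemma \ref{L:vol} gives $\sigma<2\mu$. So $g<\mu$ and $\sigma\geq\mu+g\geq2g+1$. The normal sheaf $N_f=f^*T_X/T_C$ contains $E$ modulo torsion. Therefore $H^1(N_f(-p-q))=0$ for all $p,q\in C$. It follows that the deformations of $(C,f)$ are unobstructed, and that the conditions $df(p)=0$ and $f(p)=f(q)$ have the expected codimension $r+1\geq3$. Thus a general deformation is an embedding. The family of deformations contains $\Sigma$, so it is $n$-covering, with the same $g$ and $\theta$. Applying (i) to it gives (ii).

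For (iii), write $\deg N=r\mu+t$, so that $t\geq rg\geq2g$. Then $\Pi(N)\geq\mu^{r-1}(\mu+t)$, and Lemma \ref{L:vol} gives $t<2\mu/25$.
\end{proof}

We call a family as in (ii) \emph{complete}. Its normal bundles are globally generated, so $\ev$ is smooth. Hence a general member avoids any given subset of codimension two and is transversal to any given reduced divisor. In particular we may resolve the indeterminacies of a rational map without affecting the general member.

It suffices to prove our theorems for complete families. Indeed, let $X\map B$ be a map to a curve which has degree $q$ on the general member of the complete family. Its fibres have intersection number $q$ with the original curves. So it has degree at most $q$ on a general one of them, and it is not constant there because $n\geq2$.

\begin{lemma}\label{L:GM}
Let $\Sigma$ be complete with $\theta>1/2$. Let $\mathcal E$ be a vector bundle on an open subset of $X$ containing the general $C\in\Sigma$. Suppose that for general $C$ there is a subbundle $A\subset\mathcal E|_C$ whose slopes exceed all slopes of $\mathcal E|_C/A$ by more than $2$. Then there is a saturated subsheaf of $\mathcal E$ which restricts to $A$ on the general $C$.
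\end{lemma}

\begin{proof}
Let $Y$ be the normalization of $X$ in the algebraic closure of $\mathbb C(X)$ in $\mathbb C(\mathcal U)$. Lemma \ref{L:vol}, applied to $\mathcal U\to Y$, gives $\deg(Y/X)\,\theta\leq1$. So $Y=X$, and the general fibre of $\ev$ is irreducible.

The bundle $A$ is a term of the Harder--Narasimhan filtration. After shrinking $\Sigma$, these bundles form a subbundle $\mathcal A\subset\ev^*\mathcal E$. Its derivative along the fibres of $\ev$ is a homomorphism $\ker(d\ev)\otimes\mathcal A\to\ev^*\mathcal E/\mathcal A$. Since $\ker(d\ev)|_C=\ker(H^0(N)\otimes\O_C\to N)$, this homomorphism vanishes by (A) and (C). Thus $\mathcal A$ descends to a saturated subsheaf of $\mathcal E$. The latter is a subbundle outside codimension two, hence along the general $C$.
\end{proof}

\section{Rationally connected fibrations over a curve}\label{S:fib}

In this section $\Sigma$ is complete and $\mu\geq2$. Let $\nu_0\leq\dots\leq\nu_r$ be the slopes of $T_X$ with respect to the movable class of $C$, and put
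\[
s=\mu-g+2>0 .
\]
Let $Q$ be a torsion free quotient of $T_X$ of rank $\rho\geq1$. If $T_C\to Q|_C$ is not zero, its cokernel is a quotient of $N$, so $\deg Q|_C\geq2-2g+(\rho-1)(\mu+g)$. If it is zero, then $Q|_C$ is a quotient of $N$ and the same inequality holds. It also holds for $\rho=0$. Interpolating linearly between the vertices of the Harder--Narasimhan polygon, we get
\begin{equation}\label{E:partial}
\nu_0+\dots+\nu_j\geq s+(j-1)(\mu+g)\qquad(1\leq j\leq r).
\end{equation}

\begin{lemma}\label{L:tangent}
If $\nu_0>0$, then $\nu_0\cdots\nu_r\,\vol(D)\leq\big(\frac{r+2}{r+1}\big)^{r+1}\dd^{r+1}$. Consequently, with $\mathrm e=\exp(1)$,
\begin{equation}\label{E:nu}
\nu\,(s-\nu)\,\theta<\mathrm e\,\mu\qquad\text{whenever}\quad 0<\nu\leq\min\{\nu_0,s/2\}.
\end{equation}
\end{lemma}

\begin{proof}
Filter the trivial bundle $H^0(X,kD)\otimes\O_X$ by the kernels of the maps to the jet bundles of $\O_X(kD)$. The graded pieces are subsheaves $G_j\subset S^j\Omega_X\otimes\O_X(kD)$, and $\sum_jc_1(G_j)=0$.

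Put $\ell(a)=\sum a_i\nu_i$. By (A), the slopes of $S^jT_X$ are the numbers $\ell(a)$ with $a\in\mathbb N^{r+1}$ and $|a|=j$. Among these $a$, choose $\rk G_j$ for which $\ell(a)$ is smallest, and let $\Lambda$ be the set of all the $a$ chosen as $j$ varies. Then $|\Lambda|=h^0(kD)$ and
\[
0=\sum_jc_1(G_j)\cdot C\leq\sum_{a\in\Lambda}\big(k\dd-\ell(a)\big).
\]
So the union of the cubes $a+[0,1]^{r+1}$, $a\in\Lambda$, has volume $h^0(kD)$, and the mean of $\ell$ on it is at most $k\dd+O(1)$. Among the subsets of the positive orthant with given volume, this mean is smallest for a simplex $\{\ell\leq t\}$. Such a simplex has volume $t^{r+1}/((r+1)!\prod\nu_i)$, and the mean of $\ell$ on it is $\frac{r+1}{r+2}t$. This proves the first inequality.

By \eqref{E:partial} and Lemma \ref{L:num}(i) we have $\prod\nu_i\geq\nu(s-\nu)\mu^{r-1}$, and \eqref{E:nu} follows.
\end{proof}

\begin{prop}\label{P:fib}
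If $\nu_0<s/2$, there is a dominant rational map $\pi:X\map B$ to a smooth curve, with rationally connected general fibre, whose degree $q$ on the general $C\in\Sigma$ satisfies
\[
q\,\theta\leq\frac{\mu}{s-\nu_0}.
\]
\end{prop}

\begin{proof}
By \eqref{E:partial}, $\nu_1\geq s-\nu_0>\max\{\nu_0,0\}$. So the Harder--Narasimhan filtration of $T_X$ has a term $\mathcal F$ of rank $r$, with slopes $\nu_1,\dots,\nu_r$. The bracket $\Lambda^2\mathcal F\to T_X/\mathcal F$ vanishes because $2\nu_1>\nu_0$. By (D), $\mathcal F$ is tangent to the fibres of a map $\pi:X\map B$ with rationally connected general fibre. We may assume that $\pi$ is a morphism.

Along a general $C$ the foliation is regular, and $C$ is not contained in a leaf since $n\geq2$. Hence $\mathcal F|_C\to N$ is injective, with colength $\nu_0+2g-2$. By Lemma \ref{L:num}(ii),
\[
\Pi(\mathcal F|_C)\geq(s-\nu_0)(\mu+g)^{r-1}.
\]
Let $Y$ be the component of $C\times_BX$ which dominates $X$; it has degree $q$ over $X$. Let $W\subset C\times X$ be the set of pairs $(c,x)$ with $x$ close to $c$ on the local leaf through $c$. This is a complex manifold contained in $Y$, and the diagonal $C\subset W$ has normal bundle $\mathcal F|_C$. Lemma \ref{L:vol} gives $q\vol(D)\leq\dd^{r+1}/\Pi(\mathcal F|_C)$.
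\end{proof}

\begin{thm}\label{T:fibration}
Let $X$ be a projective variety of dimension $r+1\geq3$, $n$-covered by a family $\Sigma$ of curves with ratio $\theta>2^{-r}$. Put $\epsilon=2-\theta^{-1/r}$ and suppose that
\[
n-1\geq\frac{11}{\epsilon^2\,\theta}.
\]
Then there is a dominant rational map $X\map B$ to a curve, with rationally connected general fibre, which has degree less than $2/(\epsilon\theta)$ on the general curve of $\Sigma$.
\end{thm}

\begin{proof}
We may assume that $\Sigma$ is complete. Lemma \ref{L:vol} gives $(\mu+g)^r\leq\mu^r/\theta$, so $s>\epsilon\mu$. If $\nu_0\geq s/2$, then \eqref{E:nu} with $\nu=s/2$ yields $\epsilon^2\theta\mu<4\mathrm e<11$, contrary to the hypothesis. So Proposition \ref{P:fib} applies, and $q\theta<2\mu/s<2/\epsilon$.
\end{proof}

\section{Unisecant fibrations for $\theta>25/27$}\label{S:uni}

When $\theta>25/27$, inequality \eqref{E:nu} produces the fibration for all $n\geq9$. For $n=6,7,8$ we use the union of two curves through $n-1$ points. Two twisted cubics through five points of $\p^3$ deform to a canonical curve of genus four. We shall see that above the ratio $25/27$ the analogous curve must be hyperelliptic.

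\begin{prop}\label{P:small}
Let $\Sigma$ be complete, with $\theta>25/27$ and $5\leq\mu\leq7$. Then $T_X|_C\simeq\O_{\p^1}(2)\oplus\O_{\p^1}(\mu)^{\oplus r}$ for general $C\in\Sigma$.
\end{prop}

\begin{proof}
By Proposition \ref{P:slopes}, $C$ is rational and $N=\O(\mu)^{\oplus r}$. Let $\mathbf x$ be a set of $\mu$ points of $C$. On the blow-up of $X$ at $\mathbf x$, the curve $C$ has trivial normal bundle, so its small deformations are disjoint from it. Their images are curves $C'$ which meet $C$ exactly in $\mathbf x$, with distinct tangents. Fix one of them and put $\Gamma_0=C\cup C'$.

\smallskip
\emph{Step 1: smoothing.} The restrictions of $N_{\Gamma_0/X}$ to both components have slopes at least $\mu$. So $N_{\Gamma_0/X}$ has no $H^1$ and is globally generated at the nodes. A general deformation $\Gamma$ of $\Gamma_0$ is therefore a smooth connected curve, of genus $\gamma=\mu-1$, and
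\[
\deg N_{\Gamma/X}=2(r\mu+2)+2\gamma-2=2(r+1)\mu.
\]
The deformations of $\Gamma_0$ pass through $\mu+2$ general points, because one can move freely $\mathbf x$, one more point of $C$ and one more point of $C'$. By Proposition \ref{P:slopes}(i), the slopes of $N_{\Gamma/X}$ are at least $2\mu$. Write them as $2\mu(1+e_i)$. Then $\sum e_i=1$, and $\prod(1+e_i)\leq2/\theta<54/25$ by Lemma \ref{L:vol}. By Lemma \ref{L:num}(iii), there is a line subbundle $M\subset N_{\Gamma/X}$ with
\[
\deg M>18\mu/5,
\]
and the slopes of $N_{\Gamma/X}/M$ are less than $12\mu/5$.

We note also that $T_X|_\Gamma$ has no line subbundle of degree $3\mu$ or more. Indeed, the slopes of $T_X|_C$ and $T_X|_{C'}$ are at most $\mu$. So if $H$ is a $\mathbb Q$-divisor with $H\cdot C=3\mu/2$, the twist of $\Omega_X$ by $H$ is ample on $\Gamma_0$, hence on $\Gamma$.

\smallskip
\emph{Step 2: a surface containing $\Gamma$.} The subspaces $H^0(M)\subset H^0(N_{\Gamma/X})$ form a distribution $\mathcal D$ on an open subset of the Hilbert scheme. Let $\widetilde{\mathcal D}$ be its preimage on the universal curve. The differential of the evaluation map sends $\widetilde{\mathcal D}$ onto the rank two subbundle $\mathcal P\subset\ev^*T_X$ lying over $M$. Consider the skew form
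\[
\beta:\Lambda^2\widetilde{\mathcal D}\to\ev^*T_X/\mathcal P,\qquad\beta(v,w)=d\ev([v,w]).
\]
It vanishes when $w$ is tangent to the curves. So along $\Gamma$ it is a form on $H^0(M)\otimes\O_\Gamma$. It also vanishes when $v$ and $w$ both lie in $\ker(d\ev)$. Hence it factors through a homomorphism
\[
\ker\big(H^0(M)\otimes\O_\Gamma\to M\big)\otimes M\longrightarrow N_{\Gamma/X}/M,
\]
which is zero by (C), since $6\mu/5>2$. This means that $\mathcal D$ is integrable.

Over a leaf of $\mathcal D$ the evaluation map has constant rank two. We obtain a germ of smooth analytic surface $S_0\subset X$ along $\Gamma$, with $N_{\Gamma/S_0}=M$. Let $H$ be an ample divisor on the Zariski closure of $S_0$. Expanding sections along $\Gamma$ in $S_0$ gives $h^0(kH)=O(k^2)$. So this closure is a surface, and $S_0$ lifts to an open subset of its normalization. Resolve the singularities away from $\Gamma$ and contract the $(-1)$-curves disjoint from $\Gamma$. We get a smooth projective surface $S\supset\Gamma$ with $\Gamma^2=\deg M$, that is
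\begin{equation}\label{E:self}
\Gamma^2\geq19,\ 22,\ 26\qquad\text{for}\quad\gamma=4,\ 5,\ 6\quad\text{respectively}.
\end{equation}

\smallskip
\emph{Step 3: $\Gamma$ is hyperelliptic.} Since $\Gamma$ is nef and $K_S\cdot\Gamma<0$, the surface $S$ is birationally ruled. Suppose that $K_S+\Gamma$ is not nef. As $\gamma>0$, the classification of extremal rays shows that $\Gamma$ is a section of a $\p^1$-bundle structure on $S$. The relative tangent bundle then gives a subbundle of $T_X|_\Gamma$ of degree $\Gamma^2>3\mu$, contrary to Step 1. Therefore $K_S+\Gamma$ is nef, and
\[
0\leq(K_S+\Gamma)^2=K_S^2+4\gamma-4-\Gamma^2 .
\]
By \eqref{E:self} we get $K_S^2>0$. So $S$ is rational and $H^0(K_S+\Gamma)\simeq H^0(K_\Gamma)$.

Suppose that $\Gamma$ is not hyperelliptic. The image of $S$ under $|K_S+\Gamma|$ contains the canonical model of $\Gamma$, which is not rational. So this image is a non-degenerate surface in $\p^{\gamma-1}$. Thus $(K_S+\Gamma)^2\geq\gamma-2$, that is $\Gamma^2\leq3\gamma-2+K_S^2$. If $S\neq\p^2$, this gives $\Gamma^2\leq3\gamma+6$. If $S=\p^2$, then $\Gamma$ is a quintic, with $\gamma=6$ and $\Gamma^2=25$. Both cases contradict \eqref{E:self}.

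\smallskip
\emph{Step 4: conclusion.} The stable curve $\Gamma_0$ is a limit of hyperelliptic curves, so it has an involution whose quotient has arithmetic genus zero. If the involution preserved $C$ and $C'$, the quotient would have two components meeting in at least $\mu/2>1$ points. So it exchanges them. It must also fix each node, since otherwise the quotient would be irreducible and singular.

Hence $(C',\mathbf x)\simeq(C,\mathbf x)$ as pointed curves, for every $C'$ as above. The Kodaira--Spencer map $H^0(N(-\mathbf x))\to H^1(T_C(-\mathbf x))$ is therefore zero. It is the coboundary of
\[
0\to T_C(-\mathbf x)\to T_X|_C(-\mathbf x)\to N(-\mathbf x)\to0.
\]
As $N(-\mathbf x)$ is trivial, this sequence splits.
\end{proof}

\begin{prop}\label{P:uni}
Let $\Sigma$ be complete, with $n\geq6$ and $\theta>25/27$. Then there is a rational map $\pi:X\map B$ to a smooth curve which has degree one on the general $C\in\Sigma$.
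\end{prop}

\begin{proof}
By Proposition \ref{P:slopes}(iii) we have $s>24\mu/25$, and $s=\mu+2$ if $\mu\leq25$.

We first check that $\nu_0<s/2$. For $\mu\leq7$, Proposition \ref{P:small} and Lemma \ref{L:GM} give a rank one quotient of $T_X$ of degree $2$ on $C$, so $\nu_0\leq2$. For $\mu\geq8$, the inequality $\nu_0\geq s/2$ would give $\theta<4\mathrm e\mu/s^2<0.87$, by \eqref{E:nu}.

By Proposition \ref{P:fib}, it now suffices to show that $s-\nu_0\geq27\mu/50$, for then $q<2$. If $\mu\leq25$, this follows from $s-\nu_0>\mu/2+1$. Let $\mu\geq26$. Either $\nu_0\leq0$, or \eqref{E:nu} gives $\nu_0<2\mathrm e\mu/(\theta s)<7$. In both cases $s-\nu_0>24\mu/25-7>27\mu/50$.
\end{proof}

\section{Projective connections and rationality of the fibres}\label{S:conn}

Most of this section is devoted to the following result.

\begin{thm}\label{T:fibres}
Let $\pi:X\to B$ be a morphism from a projective manifold of dimension $r+1\geq3$ to a smooth curve. Let $\Sigma$ be a complete $n$-covering family of sections of $\pi$, with $n\geq6$ and $\theta>25/27$. Then $X$ is birational over $B$ to $B\times\p^r$.
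\end{thm}

Since $\pi$ has a section, its fibres are connected. Let $X^0$ be the open set where $\pi$ is smooth; it contains all the sections. Put $T=T_{X^0/B}$, so that $T|_C=N$.

For general $C$, let $M$ be a line bundle of maximal degree admitting an injection $M^{\oplus r}\to N$. We write this injection as $U\otimes M\to N$, with $U$ a vector space of dimension $r$, and we put
\[
\lambda=\deg M,\qquad w=\deg N-r\lambda\geq0 .
\]
By \eqref{E:interp} we have $\lambda\geq\mu$. Therefore
\begin{equation}\label{E:lambda}
\vol(D)>\frac{25}{27}\cdot\frac{\dd^{r+1}}{\lambda^r},\qquad\lambda\geq5,\qquad g<\frac\lambda{25}.
\end{equation}
The slopes of $N$ are at least $\lambda$, and their excesses over $\lambda$ add up to $w$. The map $U\otimes M\to N$ degenerates on a divisor $\mathfrak w$ of degree $w$. By the maximality of $\lambda$, it is not zero at any point. So there is a dense open subset $U^0\subset U$ such that each $u\in U^0$ embeds $M$ as a subbundle $L_u\subset N$.

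\subsection{Construction of the connection}

Two torsion free connections on the fibres of $\pi$ differ by a section $\Gamma$ of $S^2T^*\otimes T$. They have the same unparametrized geodesics if and only if $\Gamma(v,v)\wedge v=0$ for all $v$. A \emph{projective connection} is given locally by a class of connections for this relation.

Let $\mathcal W$ be the image of $S^2T^*\otimes T$ in $S^3T^*\otimes\Lambda^2T$ under $\Gamma\mapsto\Gamma(v,v)\wedge v$. It is a direct summand of both bundles. Projective connections on the fibres are the sections of a $\mathcal W$-torsor. Equivalently, they are the splittings of an extension
\[
0\to\mathcal W\to\mathcal E\to\O_{X^0}\to0 .
\]
Choose connections $\nabla_a$ on the members of a finite affine cover of $X^0$. The extension is given by the cocycle $\Gamma_{ab}=\nabla_a-\nabla_b$.

For a line subbundle $L\subset N$, evaluation on $L$ gives a map $\mathcal W|_C\to L^{-2}\otimes N/L$. The image of the cocycle defines an extension
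\begin{equation}\label{E:VL}
0\to N/L\to V_L\to L^2\to0 .
\end{equation}

\begin{lemma}\label{L:ribbon}
The bundle $V_L$ is the restriction to $C$ of the normal bundle of the ribbon defined by $L$.
\end{lemma}

\begin{proof}
Let $I$ and $J$ be the ideals of $C$ and of the ribbon. The restricted conormal bundle $J/IJ$ fits in an extension
\[
0\to I^2/IJ=L^{-2}\to J/IJ\to J/I^2=(N/L)^*\to0.
\]
For $\phi\in J$ and $v\in L$ we have $d\phi(v)=0$. Hence the Hessian along the fibres, $\phi\mapsto\frac12(\nabla_a d\phi)(v,v)$, is $\O_C$-linear and kills $IJ$. It is a local retraction of $J/IJ$ onto $L^{-2}$. Two such retractions differ by $-\frac12d\phi(\Gamma_{ab}(v,v))$. So the dual extension is \eqref{E:VL}, up to a non-zero scalar.
\end{proof}

\begin{lemma}\label{L:split}
For each $u\in U^0$, the extension \eqref{E:VL} with $L=L_u$ has a rational splitting whose polar divisor $\mathfrak k_u$ satisfies
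\begin{equation}\label{E:five}
5\deg\mathfrak k_u+\tfrac{25}2\,w<\lambda .
\end{equation}
\end{lemma}

\begin{proof}
The bundle $V_L$ has degree $(r+1)\lambda+w$, and its slopes are at least $\lambda$. Write them as $\lambda(1+e_i)$, so that $\sum e_i=1+w/\lambda$. By Lemmas \ref{L:double} and \ref{L:ribbon} and by \eqref{E:lambda}, we have $\prod(1+e_i)<54/25$.

Lemma \ref{L:num}(iii) gives a line subbundle $A\subset V_L$ of degree $\lambda(1+e_1)>9\lambda/5$. The slopes of $N/L$ are at most $\lambda+w<29\lambda/25$, so $A$ is not contained in $N/L$. Thus $A\simeq L^2(-\mathfrak k_u)$ for an effective divisor $\mathfrak k_u$ of degree $\lambda(1-e_1)$. Inequality \eqref{E:five} is the last assertion of Lemma \ref{L:num}(iii).
\end{proof}

The next step shows that these splittings depend polynomially on $u$. It uses the factor $5$ in \eqref{E:five}: five values of a cubic polynomial in one variable satisfy a linear relation.

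\begin{prop}\label{P:conn}
There is a rational projective connection on the fibres of $\pi$ whose polar divisor $Z\subset X^0$ satisfies $Z\cdot C<6\lambda/25$.
\end{prop}

\begin{proof}
Put $G=\Lambda^2N\otimes M^{-3}$. Its slopes are at most $w-\lambda$. The cocycle $c_{ab}(u)=\Gamma_{ab}(u,u)\wedge u$ has values in $G$ and is a cubic form in $u\in U$. For $u\in U^0$, the bundle $L_u^{-2}\otimes N/L_u$ is a subbundle of $G$. So Lemma \ref{L:split} provides rational sections $\gamma_a(u)$ of $G$ with
\[
\gamma_a(u)-\gamma_b(u)=c_{ab}(u),
\]
whose poles on the $a$-th open set are bounded by $\mathfrak k_u$.

Let $u_0,\dots,u_4\in U^0$ be distinct points of an affine line. Let $t_0,\dots,t_4$ be the coefficients of the fourth divided difference at these points. Then $\sum t_ic_{ab}(u_i)=0$. So the sums $\sum t_i\gamma_a(u_i)$ glue to a global section of $G(\mathfrak k_{u_0}+\dots+\mathfrak k_{u_4})$. By \eqref{E:five} this bundle has negative slopes, and the section is zero.

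Thus $\gamma_a$ is a polynomial of degree at most three along every line. By Lagrange interpolation in each coordinate, it is the restriction to $U^0$ of a polynomial map on $U$, with coefficients in the space of rational sections of $G$. It is homogeneous of degree three, because the differences $\gamma_a(tu)-t^3\gamma_a(u)$ glue and vanish for the same reason. The poles of its coefficients are bounded by the poles of a general value, hence by a single divisor $\mathfrak k$ satisfying \eqref{E:five}.

The inverse of $U\otimes M\to N$ has poles bounded by $\mathfrak w$. So we may regard $\gamma_a$ as a rational section of $S^3N^*\otimes\Lambda^2N$ with poles bounded by $\mathfrak k+3\mathfrak w$. Project it to the direct summand $\mathcal W|_C$. Then the differences $\nabla_a-\gamma_a$ glue to a rational splitting of $\mathcal E|_C\to\O_C$. This splitting spans a line subbundle $A\subset\mathcal E|_C$ of degree $-z$, where by \eqref{E:five}
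\[
0\leq z\leq\deg\mathfrak k+3w<\frac{6\lambda}{25},\qquad w<\frac{2\lambda}{25}.
\]

The slopes of $\mathcal W|_C$ are at most $w-\lambda$, and $\mathcal W|_C$ has colength $z$ in $\mathcal E|_C/A$. So $\deg A$ exceeds the slopes of $\mathcal E|_C/A$ by at least $\lambda-w-2z>11\lambda/25>2$. By Lemma \ref{L:GM}, $A$ is the restriction of a saturated rank one subsheaf of $\mathcal E$. This subsheaf is reflexive, hence invertible. Its image in $\O_{X^0}$ is the ideal of a divisor $Z$ with $Z\cdot C=z$.
\end{proof}

\subsection{Geodesics and monodromy}

We fix the connection of Proposition \ref{P:conn} and keep the notation $z=Z\cdot C$.

\begin{lemma}\label{L:flat}
The connection is flat, and the closure of a general geodesic is a rational curve. If $F$ is a general fibre of $\pi$, there is a connected finite \'etale cover $F'\to F\setminus Z$ on which the developing map is a morphism $\psi:F'\to\p^r$.
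\end{lemma}

\begin{proof}
For $r\geq3$ the obstruction to flatness is the projective Weyl tensor, and for $r=2$ it is the Liouville--Cotton tensor, see \cite{Ea}. Give weight one to the Christoffel symbols and to each derivative along the fibres. The two tensors are polynomials in the symbols and their derivatives, of weight two and three respectively. So they are sections of
\[
(T^*)^{\otimes3}\otimes T\,(2Z)\qquad\text{and}\qquad(T^*)^{\otimes3}(3Z).
\]
On a general $C$ these bundles have slopes at most $w-2\lambda+2z<0$ and $3z-3\lambda<0$. Hence the obstruction vanishes on $C$, and so everywhere.

The tangent lifts of the geodesics are the leaves of a foliation by curves on $\p(T)$. It is given by a non-zero map $\O_{\p(T)}(-1)\otimes\O(-Z)\to T_{\p(T)}$. The curves $\p(L_u)$, for varying $C$ and $u$, pass through general points of $\p(T)$. On them the foliation has degree at least $\lambda-z>0$. By (D), applied on a smooth compactification, the general leaf is a rational curve.

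Let $\psi$ be a local projective chart on $F\setminus Z$, and let $x$ be a general point of its domain. Compose $\psi$ with the projection from $\psi(x)$, and identify the target with $\p(T_xF)$ by $d\psi$. Near $x$, the resulting map sends $y$ to the direction at $x$ of the geodesic joining $x$ to $y$. Its graph lies in the $r$-dimensional algebraic variety
\begin{equation}\label{E:Yx}
Y_x=\overline{\big\{(v,y)\in\p(T_xF)\times F\ :\ v\text{ general},\ y\text{ on the geodesic tangent to }v\big\}}.
\end{equation}
So this map is algebraic. Two such projections determine $\psi$, which is therefore algebraic as well. In particular it has finitely many branches, and the monodromy group is finite. We take for $F'$ the corresponding cover.
\end{proof}

At this stage $F$ could still be a quotient of $\p^r$ by a finite group, and such quotients need not be rational. One more volume estimate excludes this.

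\begin{proof}[Proof of Theorem \ref{T:fibres}]
Fix a general $C$. Let $Y_0$ be the closure of the union of the varieties $Y_x$ of \eqref{E:Yx}, for general $x\in C$. The general fibre of $Y_0\to\p(N)$ is a rational curve, with a marked branch at $x$. So $Y_0$ is birational to $\p(N)\times\p^1$, and hence birational over $B$ to $B\times\p^r$. The geodesics through $x$ fill an open subset of the fibre, so $Y_0\to X$ is dominant and generically finite. Let $Y\to X$ be the normalization of $X$ in $\mathbb C(Y_0)$. We have to prove that it has degree one.

The marked branches give a rational map $\p(N)\map Y$ lying over $\p(N)\to C$. As $Y\to X$ is finite, this map factors through a lifting $C\to Y$.

Let $x\in C$ be general, let $F$ be the fibre through $x$, and let $x'\in F'$ lie over $x$. The map $\psi$ followed by the projection from $\psi(x')$ defines a dominant rational map $F'\map Y_x$ over $F$. So the general fibre of $Y\to B$ is \'etale over $F\setminus Z$. Let $Z_h\subset X$ be the reduced union of the components of the closure of $Z$ which dominate $B$. Then there is a dense open subset $B^0\subset B$ such that
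\[
Y\to X\quad\text{is \'etale over}\quad\pi^{-1}(B^0)\setminus Z_h .
\]

The curve $C$ meets $Z_h$ transversally, at points $p_1,\dots,p_m$ where $Z_h\to B$ is smooth, and $m\leq z$. Remove the points $\pi(p_i)$ from $B^0$. For $C'$ near $C$, let $p_i(C')$ be the points of $C'\cap Z_h$. The differential at $C$ of the map
\[
C'\longmapsto\big(\pi(p_1(C')),\dots,\pi(p_m(C'))\big)\in B^m
\]
is induced by a surjection $N\to\bigoplus_i\mathbb C_{p_i}$. Let $N_0$ be its kernel. By Lemma \ref{L:num}(ii), the slopes of $N_0$ are at least $\lambda-z>2g$, and
\[
\Pi(N_0)\geq(\lambda-z)\lambda^{r-1}>\tfrac{19}{25}\,\lambda^r .
\]
In particular $N_0$ is globally generated and $H^1(N_0)=0$. So the map above is a submersion at $C$. Let $\Delta$ be a small ball around $C$ in its fibre; its tangent space at $C$ is $H^0(N_0)$.

The evaluation map $\Delta\times B\to X$ sends $\Delta\times B^0$ into $\pi^{-1}(B^0)\setminus Z_h$. Since $C$ lifts to $Y$ and $\Delta$ is contractible, the evaluation map lifts to $Y$ on $\Delta\times B^0$. By the finiteness of $Y\to X$ and Riemann's extension theorem, it lifts on all of $\Delta\times B$. The normal bundle of the lifting along $C$ is $N_0$. Lemma \ref{L:vol} and \eqref{E:lambda} now give
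\[
\deg(Y/X)\leq\frac{\dd^{r+1}}{\Pi(N_0)\vol(D)}<\frac{25}{19}\cdot\frac{27}{25}<2 .\qedhere
\]
\end{proof}

\subsection{The main theorem and its consequences}

\begin{thm}\label{T:main}
Let $X$ be an irreducible projective variety of dimension $r+1\geq3$ and let $D$ be a big Cartier divisor on $X$. Let $\Sigma$ be an $n$-covering family of irreducible curves with $D\cdot C=\dd$. If $n\geq6$ and
\begin{equation}\label{E:main}
\vol(D)>\frac{25}{27}\cdot\frac{\dd^{r+1}}{(n-1)^r},
\end{equation}
then there are a smooth projective curve $B$, of genus less than $(n-1)/25$, and a birational map $X\map B\times\p^r$ which takes the general curve of $\Sigma$ to a section.
\end{thm}

\begin{proof}
By Section \ref{S:prel} we may assume that $X$ is smooth and $\Sigma$ is complete. Proposition \ref{P:uni} gives a map $\pi:X\map B$ of degree one on the general curve. After resolving its indeterminacies we apply Theorem \ref{T:fibres}. The genus bound is Proposition \ref{P:slopes}(iii).
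\end{proof}

\begin{coro}\label{C:all}
For every $n\geq2$, inequality \eqref{E:main} implies that $X$ is birational to $B\times\p^r$ for some curve $B$. If the curves of $\Sigma$ are rational, or if $n\leq26$, then $X$ is rational.
\end{coro}

\begin{proof}
Only the case $n\leq5$ remains. We may assume that $\Sigma$ is complete and that all its members have normal bundle $\O_{\p^1}(\mu)^{\oplus r}$. Suppose that two distinct members have $n$ common points, and let $\Gamma$ be their union. On each of them, $N_{\Gamma/X}$ contains $\O(\mu)^{\oplus r}$ with colength at least $\mu+1$. Lemma \ref{L:double} gives $\theta\leq2\mu/(2\mu+1)\leq8/9$, a contradiction.

We conclude by a standard argument, compare \cite{IN}. Blow up $\mu$ points of a general $C$. Its strict transform has trivial normal bundle. Its general deformations form a $\p^1$-bundle $\mathcal V\to H$ with an \'etale map to the blow-up. This map is generically injective by what we just proved, so it is an open immersion. An exceptional divisor $\p^r$ meets each curve once, and so it gives a section of $\mathcal V\to H$ and a birational identification of $H$ with $\p^r$. Hence $X$ is rational.
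\end{proof}

\begin{coro}\label{C:fujita}
Let $F$ be a projective manifold of dimension $r\geq2$ and let $L$ be a big divisor on $F$. Let $f:\p^1\to F$ be a morphism such that all summands of $f^*T_F$ have degree at least $a\geq1$. If
\[
\vol(L)>\frac{25}{27}\left(\frac{r+1}{r}\cdot\frac{\deg f^*L}{a}\right)^r,
\]
then $F$ is rational. In particular, a Fano manifold with $(-K_F)^r>\frac{25}{27}(r+1)^r$ which carries a rational curve with $f^*T_F\simeq\O_{\p^1}(a)^{\oplus r}$ is rational.
\end{coro}

\begin{proof}
Composing $f$ with a cover of $\p^1$, we may assume $a\geq5$. The deformations of its graph form a complete $(a+1)$-covering family of sections of $\p^1\times F\to\p^1$. Put $d=\deg f^*L$ and $D=rL+dF$, where $F$ denotes a fibre. Then $\vol(D)=(r+1)\,d\,r^r\vol(L)$ and $\dd=(r+1)d$, so the hypothesis says that $\theta>25/27$. By Theorem \ref{T:fibres}, the general fibre is rational.
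\end{proof}

\section{Some examples}\label{S:ex}

\begin{ex}
The twisted cubics of $\p^3$ pass through six general points, so $\theta=5^2/3^3=25/27$. A non-constant rational map from $\p^3$ to a curve is given by a pencil of surfaces, and its degree on a general twisted cubic is a multiple of three. So Theorem \ref{T:main} fails if equality is allowed in \eqref{E:main}.
\end{ex}

\begin{ex}
The linear curve sections of a variety of minimal degree $n-1$ are $n$-covering, with $\theta=1$. For a cone over the Veronese surface we have $n=5$, and every Weil divisor has even degree on these curves. So the hypothesis $n\geq6$ in Theorem \ref{T:main} cannot be replaced by $n\geq5$.
\end{ex}

\begin{ex}\label{E:scroll}
Let $B$ be any smooth curve, of genus $g$, and let $M$ be a line bundle of degree $d\geq n-1+g$ on $B$. Let $X$ be the projective completion of the total space of $M^{\oplus r}$. Let $D$ be the sum of the divisor at infinity and the pull-back of $M$. The sections of $M^{\oplus r}$ are $n$-covering and $\dd=\vol(D)=d$. Thus $\theta=((n-1)/d)^r$.

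For $d=n+g$ there are infinitely many curves through $n$ general points, and $\theta$ tends to $1$ as $n$ grows. In particular every curve $B$ occurs in Theorem \ref{T:main}.
\end{ex}

\begin{ex}
Let $X$ be a double cover of a smooth rational normal scroll of degree $n-1$, branched along a smooth and sufficiently ample divisor. Let $D$ be the pull-back of a hyperplane section. The preimages of the linear curve sections are $n$-covering, with $\dd=\vol(D)=2n-2$. So $\theta=2^{-r}$, while $X$ is of general type. Hence the threshold in Theorem \ref{T:fibration} is sharp for every $r$.

On $\p^1\times\p^r$, the rational curves of bidegree $(q,rb)$ are $n$-covering for $n-1=(r+1)b$. For $D$ of bidegree $(b,q)$ one finds $\theta=1/q$. So the factor $1/\theta$ in the degree bound of that theorem is necessary.
\end{ex}

\begin{rem}
The constant $25/27$ is optimal for Theorem \ref{T:main} as a statement uniform in $r$ and $n$. We do not claim that it is optimal in Corollaries \ref{C:all} and \ref{C:fujita}, nor for large $n$. Some constant is needed for the rationality of the fibres: on a smooth cubic threefold, which is irrational, a general twisted cubic has $f^*T\simeq\O(2)^{\oplus3}$, and the construction in Corollary \ref{C:fujita} gives $\theta=3/8$. The best constant in Theorem \ref{T:fibres} thus lies between $3/8$ and $25/27$, and it would be interesting to determine it.
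\end{rem}

\end{document}
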